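# A short proof of implosion for the compressible Navier–Stokes equations with density-dependent viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Liu and Zhu proved that smooth, non-vacuous solutions of the three-dimensional barotropic Navier–Stokes equations with viscosities proportional to $\rho^\delta$ can implode in finite time, for a finite-codimension set of data. We give a short proof of their theorem in its whole parameter range, on $\mathbb R^3$ and on the torus simultaneously. Starting from the known Euler profiles and classical local theory, the proof uses one weighted energy estimate in the physical variables, an elementary linear lemma on a ball, and Brouwer's fixed point theorem.

## 1. Introduction

Let $\Omega$ be $\mathbb R^3$ or the torus $(\mathbb R/10\mathbb Z)^3$, identified with $[-5,5)^3$. We consider
$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad
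\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\tfrac1\gamma\nabla\rho^\gamma=\operatorname{div}(\rho^\delta\,\mathbb Du), \tag{1}
$$
where $\gamma>1$ and $\mathbb Du=a_1(\nabla u+\nabla u^{\top})+a_2(\operatorname{div}u)I$. We assume $a_1>0$ and $a_1+a_2\ge0$. This includes the physical range $a_1>0$, $2a_1+3a_2\ge0$.

### Known results

Merle, Raphaël, Rodnianski and Szeftel constructed smooth self-similar implosions of the Euler equations [12]. They used them to prove blow-up for (1) with $\delta=0$ and radial data [13]. Buckmaster, Cao-Labora and Gómez-Serrano [2] found profiles for all $\gamma$, simplified the stability proof, and allowed positive density at infinity. Cao-Labora, Gómez-Serrano, Shi and Staffilani [3] removed the symmetry assumption and treated the torus. Shao, Wang, Wei and Zhang [14] settled the case $\gamma=5/3$.

The case $\delta>0$ is due to Chen, Liu and Zhu [4]. Their proof follows the scheme of [3] and quotes its linear theory. Related results now exist for the Korteweg and heat-conducting systems [9, 7]. For the Euler equations, a simpler stability proof based on weighted energies was given by Chen, Cialdea, Shkoller and Vicol [6]; see also [5, 1].

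### The two inputs

Put $\alpha=\frac{\gamma-1}2$, $c=\rho^\alpha/\alpha$ and $W=(c,u)$. For $w=(q,v)$ with values in $\mathbb R\times\mathbb R^3$, define
$$
B(W,w)=\big(u\cdot\nabla q+\alpha c\operatorname{div}v,\ \ u\cdot\nabla v+\alpha c\nabla q\big),\qquad
\mathcal A_Ww=B(W,w)+B(w,W).
$$
With $\nu=(\alpha c)^{(\delta-1)/\alpha}$ and $L=a_1\Delta+(a_1+a_2)\nabla\operatorname{div}$, system (1) becomes
$$
\partial_tW+B(W,W)=(0,V),\qquad V=\nu\Big(Lu+\frac\delta\alpha\,\mathbb Du\,\frac{\nabla c}{c}\Big). \tag{2}
$$
We also set
$$
\Gamma[W]=\max_{|\xi|=1}\Big(-\sum_{i,k}\xi_i\xi_k\,\partial_iu_k\Big)+\alpha|\nabla c|.
$$
A smooth $\overline W=(\overline Q,\overline U)$ on $\mathbb R^3$ is an *admissible profile* with exponent $\Lambda>1$ if, for some $\eta\in(0,1)$ and all $j\ge0$,
$$
\begin{gathered}
(\Lambda-1)\overline W+y\cdot\nabla\overline W+B(\overline W,\overline W)=0,\\
|\nabla^j\overline W|\le C_j\langle y\rangle^{1-\Lambda-j},\qquad
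\overline Q\ge C^{-1}\langle y\rangle^{1-\Lambda},\qquad
\Gamma[\overline W]\le1-\eta .
\end{gathered}\tag{3}
$$
For a radial profile with $\overline U=\mathcal U(|y|)\,y/|y|$, the eigenvalues of $\nabla\overline U$ are $\mathcal U'$ and $\mathcal U/|y|$. The last condition in (3) is then the usual pair of repulsivity inequalities
$$
1+\mathcal U'-\alpha|\overline Q'|\ge\eta,\qquad 1+\mathcal U/|y|-\alpha|\overline Q'|\ge\eta .
$$

Besides textbook linear analysis, we use the following two facts. Both are also taken from the literature in [4].

**Fact A (Euler profiles).** Let $1<\gamma<1+2/\sqrt3$. The smooth radial profiles constructed in [12, 2, 14] are admissible; see [3, §1.3] and [14, Theorem 1.1]. There is an at most countable set $\mathcal J$, containing neither $7/5$ nor $5/3$, such that for $\gamma\notin\mathcal J$ their exponents accumulate at
$$
\Lambda^*=1+\frac{2\alpha}{(1+\sqrt\alpha)^2}\quad(\gamma<\tfrac53),\qquad
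\Lambda^*=\frac{1+3\alpha}{1+\sqrt3\,\alpha}\quad(\gamma\ge\tfrac53).
$$

**Fact B (classical local theory; see [15, 10]).** Let $K\ge4$ and $W_\infty=(\bar c,0)$ with $\bar c>0$. Data in $W_\infty+H^\infty(\Omega)$ with $\inf c>0$ generate a unique maximal smooth solution of (2) in the same class. If its lifespan $T_{\max}$ is finite, then $\|W-W_\infty\|_{H^K}+\|1/c\|_{L^\infty}$ is unbounded on $[0,T_{\max})$. If $t_1<T_{\max}$, then solutions with $H^\infty$-nearby data exist on $[0,t_1]$ and depend continuously on the data in $C([0,t_1];H^K)$.

### The theorem

Fix an admissible profile and a far-field density $\bar\rho>0$, and let $\bar c=\bar\rho^{\,\alpha}/\alpha$. Assume
$$
\beta:=\frac{(1-\delta)(\Lambda-1)}{\alpha}+\Lambda-2>0, \tag{4}
$$
and fix $0<\varepsilon\le\frac14\min\{1,\beta\}$. The number $\beta$ is called $\delta_{\rm dis}$ in [4]. For $0\le t<T\le1$ put
$$
s=T-t,\quad \lambda=s^{1/\Lambda},\quad \lambda_0=T^{1/\Lambda},\quad d=\min\{|x|,1\},\quad
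\ell=(s+d^\Lambda)^{1/\Lambda},\quad \phi=\Big(\frac{\ell}{\ell+\lambda_0}\Big)^{\varepsilon}.
$$
Here $\ell(t,x)$ is the local length scale, and $\phi$ is the relative error that we shall allow.

By (3), $W_E=\Lambda^{-1}\lambda^{1-\Lambda}\,\overline W(x/\lambda)$ solves the Euler equations. Fix $\chi\in C_c^\infty(B_2;[0,1])$ with $\chi=1$ on $B_1$. Our approximate solution is
$$
W_*=(c_*,u_*)=\chi W_E+(1-\chi)W_\infty .
$$
For a perturbation $w$ and an integer $K$, define
$$
n_j=\ell^{\Lambda-1+j}|\nabla^jw|,\qquad n=\sum_{j=0}^Kn_j,\qquad
d\mu=\frac{dx}{\phi^2\ell^3},\qquad \|w\|_{(t)}^2=\int_\Omega n^2\,d\mu. \tag{5}
$$
This norm is equivalent to that of $H^K(\Omega)$, uniformly for $t$ in compact subsets of $[0,T)$.

**Theorem 1.** *Let $\gamma>1$, $\delta\in\mathbb R$ and an admissible profile satisfy (4). There are integers $K,N$ and numbers $r,\sigma,T_0>0$ such that, for every $T\in(0,T_0]$, there is an $N$-dimensional space $F_T\subset C_c^\infty(B_1;\mathbb R^4)$ with the following property.*

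*For every $h\in H^\infty(\Omega;\mathbb R^4)$ with $\|h\|_{(0)}\le r$ there is $p(h)\in F_T$ such that the solution with initial datum $W_*(0)+h+p(h)$ is smooth on $[0,T)\times\Omega$ and satisfies there*
$$
\rho>\sigma,\qquad |W-W_*|\le\phi\,\ell^{1-\Lambda}. \tag{6}
$$
*In particular, locally uniformly in $y\in\mathbb R^3$ as $t\uparrow T$,*
$$
\big(\alpha^{-1}\Lambda s^{1-1/\Lambda}\big)^{1/\alpha}\rho(t,s^{1/\Lambda}y)\to\overline Q(y)^{1/\alpha},\qquad
\Lambda s^{1-1/\Lambda}u(t,s^{1/\Lambda}y)\to\overline U(y). \tag{7}
$$
*Moreover $\rho(t,0)\to\infty$, and $\sup_{|x|\le a}|u(t,x)|\to\infty$ for every $a>0$.*

If $h$ is restricted to a closed complement of $F_T$ in $H^K$, these data form a graph over the smooth elements of a ball in a subspace of codimension $N$. This is the meaning of "finite-codimension set" in [4, Appendix D], with the ball now measured in the norm (5). As in [4], no regularity of $h\mapsto p(h)$ is asserted.

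**Corollary 2** ([4, Theorems 1.1 and 1.2]). *Let $1<\gamma<1+2/\sqrt3$, and put*
$$
\delta^*(\gamma)=\frac{\gamma+1}4-\frac{\sqrt{2(\gamma-1)}}2\quad(\gamma<\tfrac53),\qquad
\delta^*(\gamma)=\frac{1-(2\sqrt3-3)\gamma}{2(3-\sqrt3)}\quad(\gamma\ge\tfrac53).
$$
*The conclusions of Theorem 1 hold in each of the following cases:*

- *(P1) $0<\delta<\frac12$, for any profile of Fact A with $\beta>0$;*
- *(P2) $\gamma\notin\mathcal J$ and $0<\delta<\delta^*(\gamma)$, for any profile of Fact A with $\Lambda$ close enough to $\Lambda^*$.*

*Proof.* Condition (4) says that $\delta<1+\alpha-\alpha/(\Lambda-1)$. At $\Lambda=\Lambda^*$ the right side equals $\delta^*(\gamma)$. ∎

### What is new

The contribution is the proof. Its main device is the weight
$$
\theta=(T-t)+(d/R)^\Lambda,\qquad R\gg1 .
$$
Its time derivative is $-1$, and its gradient times the speed of the waves is $O(R^{-\Lambda})$. So a power of $\theta$ in the energy produces damping at rate $1/\theta$. Outside the *core* $|x|\le R\lambda$, this rate is about $R^\Lambda\ell^{-\Lambda}$, which beats the growth rate $O(\ell^{-\Lambda})$ of the linearized equations. In the core, repulsivity gives damping of high derivatives. The nonlinear, viscous and cut-off errors all carry a positive power of $\ell$, and are therefore integrable in time.

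The norm (5) has exactly the scaling of the profile. Hence Sobolev's inequality alone gives the sharp lower bound on the density that is needed to control $\nu$.

As a result there is one bootstrap quantity instead of four, and the following parts of [4] are not needed:

- the pointwise estimates along rays (§5), and the separate exterior $L^\infty$ and $\dot H^4$ estimates (§6.1.1);
- the weighted Gagliardo–Nirenberg inequalities, and the weighted local theory (§3);
- the truncated and damped linearized operator, with its maximality and the smoothness of its unstable modes (Appendix C, quoted from [3]);
- the exit-time analysis of the unstable modes, and the separate treatment of the torus.

Several ideas are borrowed. Combining repulsivity at high regularity with a topological choice of finitely many parameters is due to [13]. The use of the full tensor $\nabla^jw$ with angular repulsivity is from [3]. Designing weights to get damping up to a local term, and then obtaining pointwise bounds by embedding, is done for Euler in [6, 5]. The compactness argument in Lemma 4 is of Doeblin–Fortet type [8], and Section 5 is a cut-off version of the Lyapunov–Perron method.

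**Notation.** $\nabla^jw$ is the tensor of all $3^j$ ordered derivatives, with the Euclidean norm. All constants may depend on $\gamma,\delta,a_1,a_2,\bar\rho,\varepsilon,\chi$ and the profile. Constants denoted $A$ depend on nothing else, and constants $C_j$ may also depend on $j$. Constants denoted $C$, and those implicit in $\lesssim$ and $\approx$, may also depend on the parameters $R$ and $m$ below. No constant depends on $T$ or on the solution.

## 2. A pointwise inequality

The same inequality serves for the linear and the nonlinear estimates.

**Lemma 3.** *Let $W=(c,u)$ and $w=(q,v)$ be smooth, and let $j\ge0$. There is a smooth vector field $J$ with $|J|\le(|u|+\alpha|c|)|\nabla^jw|^2$ such that*
$$
\begin{aligned}
-2\nabla^jw\cdot\nabla^jB(W,w)\le{}&-\operatorname{div}J+\big(2j\,\Gamma[W]+C_*|\nabla W|\big)|\nabla^jw|^2\\
&+C_j|\nabla^jw|\sum_{1\le i<j}|\nabla^{j+1-i}W|\,|\nabla^iw|,
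\end{aligned}
$$
*where $C_*$ depends only on $\alpha$. The same holds for $\mathcal A_Ww$ in place of $B(W,w)$, with the sum taken over $0\le i<j$.*

*Proof.* Expand by Leibniz' rule. The terms with at least two derivatives on $W$ give the last sum.

Let $J_k=u_k|\nabla^jw|^2+2\alpha c\,\nabla^jq\cdot\nabla^jv_k$. The term with no derivative on $W$ equals
$$
-\operatorname{div}J+(\operatorname{div}u)|\nabla^jw|^2+2\alpha\sum_k\partial_kc\;\nabla^jq\cdot\nabla^jv_k .
$$

For $j\ge1$ there are $j$ terms with one derivative on $W$. They are equal, because $\nabla^jw$ is a symmetric tensor. With $w'=(q',v')=\nabla^{j-1}w$, their sum is
$$
-2j\sum_{i,k}\Big(\partial_iu_k\;\partial_iw'\cdot\partial_kw'
+\alpha\,\partial_ic\,\big(\partial_iq'\cdot\partial_kv_k'+\partial_kq'\cdot\partial_iv_k'\big)\Big). \tag{8}
$$
To bound the divergence $\sum_k\partial_kv'_k$, let $\mathbf a\in\mathbb N_0^3$ be a multi-index of length $j-1$. Since $\sum_k(\mathbf a_k+1)=j+2$, the Cauchy–Schwarz inequality gives
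$$
\frac{(j-1)!}{\mathbf a!}\,|\partial^{\mathbf a}\operatorname{div}v|^2\le\frac{j+2}{j}\sum_k\frac{j!}{(\mathbf a+e_k)!}\,|\partial^{\mathbf a+e_k}v_k|^2 .
$$
Summing over $\mathbf a$ yields $|\nabla^{j-1}\operatorname{div}v|\le(1+1/j)|\nabla^jv|$. So the part of (8) containing $\nabla c$ is at most
$$
2(2j+1)\alpha|\nabla c|\,|\nabla^jq|\,|\nabla^jv|\le(2j+1)\alpha|\nabla c|\,|\nabla^jw|^2 .
$$
Hence (8) is at most $(2j\,\Gamma[W]+\alpha|\nabla c|)|\nabla^jw|^2$. This proves the first claim.

The second claim follows from Leibniz' rule, since $B(w,W)$ is bilinear in $w$ and $\nabla W$. ∎

## 3. The linearized flow on a ball

Let
$$
\mathcal L=-(\Lambda-1)-y\cdot\nabla-\mathcal A_{\overline W},\qquad X=H^m(B_R;\mathbb R^4),\qquad
\|z\|_X^2=\sum_{j\le m}\|\nabla^jz\|_{L^2(B_R)}^2 .
$$

**Lemma 4.** *Let $R$ and $m\ge2$ be sufficiently large. The equation $\partial_\tau z=\mathcal Lz$ on $B_R$, with no boundary condition, defines a strongly continuous semigroup $S(\tau)$ on $X$. Smooth solutions of $\partial_\tau z=\mathcal Lz+f$ on $\overline{B_R}$ obey Duhamel's formula.*

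*Moreover, there are $b\in(\varepsilon,2\varepsilon)$ and a bounded finite-rank projection $P$ commuting with $S$, such that $S$ extends to a group on $PX$ and*
$$
\|S(\tau)(1-P)\|\lesssim e^{-b\tau}\quad(\tau\ge0),\qquad
\|S(\tau)P\|\lesssim e^{-b\tau}\quad(\tau\le0). \tag{9}
$$

*Proof.* Take $R\ge\sup(|\overline U|+\alpha\overline Q)$. Integrate Lemma 3 over $B_R$, together with the identity
$$
-2\nabla^jz\cdot\nabla^j(y\cdot\nabla z)=-\operatorname{div}\big(y|\nabla^jz|^2\big)+(3-2j)|\nabla^jz|^2 .
$$
The boundary term is nonpositive, because $|J|\le R|\nabla^jz|^2$. Since $\Gamma[\overline W]\le1-\eta$, we obtain for $z\in H^{j+1}(B_R)$
$$
2\int_{B_R}\nabla^jz\cdot\nabla^j\mathcal Lz\le(A-2j\eta)\|\nabla^jz\|_{L^2}^2+C_j\|\nabla^jz\|_{L^2}\sum_{i<j}\|\nabla^iz\|_{L^2}. \tag{10}
$$

*Existence.* Cut off the coefficients of $\mathcal L$ outside $B_{2R}$, and extend the datum to $\mathbb R^3$ by a bounded extension operator. Solve the resulting linear symmetric hyperbolic system in $H^k(\mathbb R^3)$ (see [11, Ch. 2]), and restrict to $B_R$. By (10) with $j=0$, solutions on $B_R$ are unique, so the result does not depend on the extension. This defines a strongly continuous semigroup on each $H^k(B_R)$, $k\ge1$. Uniqueness also gives Duhamel's formula.

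*Splitting.* Take $m$ with $2m\eta\ge A+3$. By (10), smooth solutions satisfy
$$
\frac d{d\tau}\|\nabla^mz\|_{L^2}^2\le-2\|\nabla^mz\|_{L^2}^2+C\|z\|_{H^{m-1}}^2 .
$$
Since $S(\tau)$ is bounded on $H^{m-1}$ for $0\le\tau\le1$, it follows by density that
$$
\|S(1)z\|_X^2\le e^{-2}\|z\|_X^2+C\|z\|_{H^{m-1}}^2\qquad(z\in X).
$$
The embedding $X\subset H^{m-1}(B_R)$ is compact and $e^{-2}<\frac14$. So $\|S(1)z\|_X\le\frac12\|z\|_X$ on a closed subspace of finite codimension. Thus $S(1)$ is a finite-rank operator plus an operator of norm at most $\frac12$.

We have $e^{-2\varepsilon}>\frac12$. By the analytic Fredholm theorem, the spectrum of $S(1)$ in $\{|\xi|\ge e^{-2\varepsilon}\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. Choose $b\in(\varepsilon,2\varepsilon)$ so that the circle $|\xi|=e^{-b}$ avoids them. Let $P$ be the Riesz projection for the spectrum outside this circle. It is real, has finite rank, and commutes with $S$.

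On $PX$, $S$ is a matrix semigroup and so extends to a group. The spectral radius of $S(1)$ on $\ker P$ is less than $e^{-b}$, and that of $S(-1)$ on $PX$ is less than $e^{b}$. This gives (9). ∎

## 4. The energy estimate

The definitions give
$$
\lambda\le\ell\le2,\qquad |\nabla\ell|\le1,\qquad|\partial_t\ell|\le\ell^{1-\Lambda},\qquad
(\ell/3)^\varepsilon\le\phi\le\min\{1,(\ell/\lambda_0)^\varepsilon\}. \tag{11}
$$
The scale $\ell$ is comparable to $\lambda+|x|$ for $|x|\le2$, and to $1$ for $|x|\ge1$. So (3) gives
$$
|\nabla^jW_*|\le C_j\,\ell^{1-\Lambda-j},\qquad c_*\ge A^{-1}\ell^{1-\Lambda}. \tag{12}
$$

### The weights

Let $R\ge1$. From now on we assume that $T$ is so small that $2R\lambda_0\le1$. Define
$$
\theta=s+(d/R)^\Lambda,\qquad g_j=\theta^{1+2j/\Lambda}\,\ell^{\Lambda-5}\phi^{-2}.
$$
Note that $R^{-\Lambda}\ell^\Lambda\le\theta\le\ell^\Lambda$. For $t<T$ the weights $g_j$ are bounded and Lipschitz, which justifies all integrations by parts below.

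When Lemma 3 is integrated against $g_j$, the coefficient of $g_j|\nabla^jw|^2$ in the energy inequality will be
$$
M_j=\partial_t\log g_j+(|u_*|+\alpha c_*)\,|\nabla\log g_j|+2j\,\Gamma[W_*]+C_*|\nabla W_*| .
$$

**Lemma 5.** *If $R$ and $m$ are sufficiently large, then for all $j\ge0$, almost everywhere,*
$$
\theta M_j\le-\tfrac12+A\,\mathbf 1_{\{j<m\}}\mathbf 1_{\{|x|\le R\lambda\}} .
$$

*Proof.* We bound three contributions to $\theta M_j$, using (11) and (12).

First, $\ell^{\Lambda-5}\phi^{-2}$ is a function of $\ell$ whose logarithmic derivative is bounded by $A/\ell$. This factor and the term $C_*|\nabla W_*|$ together contribute at most $A\theta\ell^{-\Lambda}$.

Second, $\partial_t\theta=-1$ and $|\nabla\theta|\le\Lambda R^{-\Lambda}\ell^{\Lambda-1}$. So the factor $\theta^{1+2j/\Lambda}$ contributes at most $(1+2j/\Lambda)(-1+AR^{-\Lambda})$.

Third,
$$
\theta\,\Gamma[W_*]\le\frac{1-\eta}\Lambda+AR^{-\Lambda}.
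$$
Indeed, for $|x|\le1$ we have $s\,\Gamma[W_*]=\Lambda^{-1}\Gamma[\overline W](x/\lambda)$ and $d^\Lambda\Gamma[W_*]\le A$. For $|x|\ge1$ we have $\theta\le2R^{-\Lambda}$ and $\Gamma[W_*]\le A$.

Adding these, we find a constant $A$, independent of $j$ and $R$, with
$$
\theta M_j\le-1-\frac{2j\eta}\Lambda+A(1+j)R^{-\Lambda}+A\theta\ell^{-\Lambda}.
$$
Take $R$ with $AR^{-\Lambda}\le\eta/(6\Lambda)$, and take $m\ge A\Lambda/\eta$. Then
$$
\theta M_j\le-\tfrac56-j\eta/\Lambda+A\theta\ell^{-\Lambda}.
$$
The last term is always at most $A$, so it is absorbed by $j\eta/\Lambda$ when $j\ge m$. If $|x|>R\lambda$, then $s\le(d/R)^\Lambda$, so the last term is at most $2AR^{-\Lambda}\le\frac13$. ∎

**Fix $R$ and $m$ as in Lemmas 4 and 5, and set $K=m+2\ge4$.** For $j\le K$ we have
$$
g_j\,dx\approx\ell^{2(\Lambda-1+j)}\,d\mu,\qquad|\nabla g_j|\lesssim g_j/\ell . \tag{13}
$$

### Pointwise bounds

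Since $\ell$ is $1$-Lipschitz, both $\ell$ and $\phi$ are comparable on the ball $B(x,\ell(t,x)/2)$ to their values at its center. The rescaled embedding $H^2\subset L^\infty$ on this ball gives
$$
n_j\lesssim\phi\,\|w\|_{(t)}\qquad(0\le j\le K-2). \tag{14}
$$
By (12), there is therefore $\zeta_0\in(0,1]$, independent of $T$, such that for $W=W_*+w$,
$$
\|w\|_{(t)}\le\zeta_0\quad\Longrightarrow\quad|w|\le\phi\,\ell^{1-\Lambda}\quad\text{and}\quad\tfrac12c_*\le c\le2c_* . \tag{15}
$$

### The perturbation equation

Let $W$ be a solution as in Fact B. Then $w=(q,v)=W-W_*$ satisfies
$$
\partial_tw=-\mathcal A_{W_*}w-B(w,w)+(0,V)-\mathcal R,\qquad\mathcal R=B(W_*,W_*)-\chi B(W_E,W_E). \tag{16}
$$
The residual $\mathcal R$ is supported in $1\le|x|\le2$, and each of its spatial derivatives is bounded uniformly in $t$ and $T$.

In the core $W_*=W_E$, and there we also use similarity variables:
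$$
\tau=\log\frac{\lambda_0}\lambda\in[0,\infty),\qquad\frac{dt}s=\Lambda\,d\tau,\qquad
z(\tau,y)=\Lambda\lambda^{\Lambda-1}w(t,\lambda y)\quad(y\in B_R).
$$
Equation (16) becomes
$$
\partial_\tau z=\mathcal Lz+f,\qquad f=-B(z,z)+\Lambda^2\lambda^{2\Lambda-1}\big(0,V(t,\lambda y)\big). \tag{17}
$$
In the core we have
$$
\ell\approx\lambda,\qquad n_j\approx|\nabla^jz|,\qquad d\mu\approx e^{2\varepsilon\tau}dy,\qquad\text{so that}\quad
\|z\|_{H^K(B_R)}\lesssim e^{-\varepsilon\tau}\|w\|_{(t)}. \tag{18}
$$

**Proposition 6.** *Let $0<\zeta\le\zeta_0$ and $\lambda_0^\varepsilon\le\zeta^3$. Suppose that $\|w(t)\|_{(t)}\le\zeta$ on $[0,t_1]\subset[0,T)$. Then on this interval, with constants independent of $\zeta$ and $t_1$,*
$$
\|f(\tau)\|_X\lesssim\zeta^2e^{-2\varepsilon\tau}, \tag{19}
$$
$$
\|w(t)\|_{(t)}^2\lesssim\|w(0)\|_{(0)}^2+\zeta^3+\int_0^\tau e^{2\varepsilon\tau'}\|z(\tau')\|_X^2\,d\tau'. \tag{20}
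$$

*Proof.* Since $K\ge4$, a product of derivatives of total order at most $K+1$ has at most one factor of order greater than $K-2$. All other factors are controlled by (14).

**Step 1: the form of the viscous term.** Put $\tilde n=n+\mathbf 1_{\{|x|\le2\}}$. By (12), (15) and (4),
$$
c\approx\ell^{1-\Lambda},\qquad\nu\approx\ell^{\beta+2-\Lambda}.
$$
For $1\le i\le K$ we have $|\nabla^iW|\lesssim\ell^{1-\Lambda-i}\tilde n$, and the factor $\tilde n$ can be omitted if $i\le K-2$. In particular $|\nabla\nu|\lesssim\nu/\ell$.

Let $1\le j\le K$. By (2), $\nabla^{j-1}V-\nu L\nabla^{j-1}u$ is a linear combination of contractions of
$$
\nu\,\nabla^{i_0}u\otimes\frac{\nabla^{i_1}c}c\otimes\dots\otimes\frac{\nabla^{i_k}c}c,\qquad
1\le i_0,\dots,i_k\le j,\qquad i_0+\dots+i_k=j+1 .
$$
Each such term is $O(\nu\ell^{-\Lambda-j}\tilde n)$, and so is $\nu L\nabla^{j-1}u_*$. Hence
$$
\nabla^{j-1}V=\nu\,L\nabla^{j-1}v+G_j,\qquad|G_j|\lesssim\nu\,\ell^{-\Lambda-j}\,\tilde n\qquad(1\le j\le K). \tag{21}
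$$
In particular,
$$
|\nabla^jV|\lesssim\ell^{\beta+1-2\Lambda-j}\,\tilde n\qquad(0\le j\le m). \tag{22}
$$
Since $H^m(B_R)$ is an algebra, (17), (18) and (22) give
$$
\|f\|_X\lesssim\|z\|_{H^{m+1}(B_R)}^2+\lambda^\beta\lesssim\zeta^2e^{-2\varepsilon\tau}+\lambda_0^\beta e^{-\beta\tau}.
$$
As $\beta\ge4\varepsilon$, this proves (19).

For $0\le j\le K$ define
$$
E_j=\int g_j|\nabla^jw|^2\,dx\approx\int n_j^2\,d\mu,\qquad
D_j=\int\frac{g_j}\theta|\nabla^jw|^2\,dx\approx\int\ell^{-\Lambda}n_j^2\,d\mu .
$$
We estimate the contribution of each term of (16) to $dE_j/dt$.

**Step 2: the linear terms.** By Lemma 3, (12) and (13), the terms $\partial_tg_j$ and $-\mathcal A_{W_*}w$ together contribute at most
$$
\int M_j\,g_j|\nabla^jw|^2\,dx+C\sum_{i<j}\int\ell^{-\Lambda}n_in_j\,d\mu .
$$
By Lemma 5, (18) and Young's inequality, this is at most
$$
-\tfrac14D_j+C\sum_{i<j}D_i+Cs^{-1}e^{2\varepsilon\tau}\|z\|_X^2 .
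$$

**Step 3: the quadratic term.** Apply Lemma 3 with $W=w$. By (13) and (14), the term $-B(w,w)$ contributes at most
$$
C\zeta\int\phi\,\ell^{-\Lambda}n^2\,d\mu\le C\zeta^3s^{-1}e^{-\varepsilon\tau}.
$$
Here we used $\phi\,\ell^{-\Lambda}\le\lambda_0^{-\varepsilon}\ell^{\varepsilon-\Lambda}\le\lambda_0^{-\varepsilon}\lambda^{\varepsilon-\Lambda}=s^{-1}e^{-\varepsilon\tau}$.

**Step 4: the viscous term and the residual.** We claim that each contributes at most $CI$, where
$$
I=\int\ell^{\beta-\Lambda}\,\tilde n^2\,d\mu .
$$
For $\mathcal R$ this holds because $\ell\approx1$ and $\tilde n\ge1$ on its support. For $V$ with $j=0$ it follows from (22).

For $j\ge1$, differentiate (21):
$$
\nabla^jV=\nu\,L\nabla^jv+\nabla\nu\otimes L\nabla^{j-1}v+\nabla G_j .
$$
Pair this with $g_j\nabla^jv$, and integrate by parts once in the first and third terms. Put $Y=\ell^{-\Lambda-j}\tilde n$, so that $|\nabla^jv|/\ell+|G_j|/\nu\lesssim Y$. Using $a_1+a_2\ge0$, $|\nabla g_j|\lesssim g_j/\ell$ and $|\nabla\nu|\lesssim\nu/\ell$, we get
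$$
\begin{aligned}
\int g_j\nabla^jv\cdot\nabla^jV\,dx&\le-a_1\int g_j\nu|\nabla^{j+1}v|^2\,dx+C\int g_j\nu\big(|\nabla^{j+1}v|+Y\big)Y\,dx\\
&\le C\int g_j\nu\,Y^2\,dx\le CI .
\end{aligned}
$$
This proves the claim.

Since $\beta\ge4\varepsilon$ and $\lambda\le\ell\le2$, we have $\ell^{\beta-\Lambda}\lesssim\lambda^{\varepsilon-\Lambda}\ell^{3\varepsilon}$. Also $\phi^{-2}\lesssim\ell^{-2\varepsilon}$ and $\ell\ge d$. Therefore
$$
I\lesssim\lambda^{\varepsilon-\Lambda}\Big(\|w\|_{(t)}^2+\int_{|x|\le2}d^{\,\varepsilon-3}\,dx\Big)\lesssim s^{-1}\lambda_0^\varepsilon e^{-\varepsilon\tau}\le\zeta^3s^{-1}e^{-\varepsilon\tau}.
$$

**Step 5: summation.** We have shown that, for some $C\ge1$,
$$
\frac{dE_j}{dt}\le-\tfrac14D_j+C\sum_{i<j}D_i+\frac Cs\Big(e^{2\varepsilon\tau}\|z\|_X^2+\zeta^3e^{-\varepsilon\tau}\Big).
$$
Let $\kappa=1/(8C)$ and $E=\sum_{j\le K}\kappa^jE_j\approx\|w\|_{(t)}^2$. In the resulting bound for $dE/dt$, the coefficient of $D_i$ is at most $\kappa^i(-\frac14+2C\kappa)=0$. Hence
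$$
\frac{dE}{d\tau}\lesssim e^{2\varepsilon\tau}\|z\|_X^2+\zeta^3e^{-\varepsilon\tau}.
$$
Integration gives (20). ∎

## 5. Proof of Theorem 1

**The data.** Restrictions of functions in $C_c^\infty(B_{2R};\mathbb R^4)$ are dense in $X$, and $PX$ is finite-dimensional. So there is a subspace $F\subset C_c^\infty(B_{2R};\mathbb R^4)$ that $P$, after restriction to $B_R$, maps isomorphically onto $PX$. Fix a norm $|\cdot|$ on $F$, and set
$$
N=\dim F,\qquad p_T(x)=\Lambda^{-1}\lambda_0^{1-\Lambda}p(x/\lambda_0),\qquad F_T=\{p_T:p\in F\}.
$$
By scaling, $\|p_T\|_{(0)}\lesssim|p|$.

Let $\zeta\in(0,\zeta_0]$ be small, depending only on the constants above. Put $r=\zeta^2$. Choose $T_0$ so that $2R\lambda_0\le1$ and $\lambda_0^\varepsilon\le\zeta^3$ for all $T\le T_0$. Fix such a $T$, and fix $h\in H^\infty$ with $\|h\|_{(0)}\le r$.

For $p$ in the closed ball $\mathcal B=\{p\in F:|p|\le\zeta^{3/2}\}$, consider the solution with $w_p(0)=h+p_T$. We have
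$$
\|w_p(0)\|_{(0)}\le C\zeta^{3/2}\le\zeta/4,
$$
so by (15) Fact B applies. Let $T_p$ be the smaller of $T$ and the lifespan, and let $z_p,f_p$ be as in (17). Then $z_p(0)=z_h+p$ on $B_R$, where $z_h$ is the rescaling of $h$. By (18), $\|z_h\|_X\lesssim\zeta^2$.

Define
$$
\Theta_p(t)=\sup_{0\le t'\le t}\|w_p(t')\|_{(t')}\qquad(0\le t<T_p).
$$
This is a continuous function of $t$. By (15) and the continuation criterion in Fact B,
$$
T_p<T\quad\Longrightarrow\quad\Theta_p(t)>\zeta\ \text{ for some }t<T_p . \tag{23}
$$

**A fixed point.** Let $\psi:[0,\infty)\to[0,1]$ be continuous, with $\psi=1$ on $[0,\zeta/2]$ and $\psi=0$ on $[\zeta,\infty)$. For $\tau\ge0$ and the corresponding $t\in[0,T)$, set
$$
\hat f_p(\tau)=\psi(\Theta_p(t))\,f_p(\tau)\quad\text{if }t<T_p,\qquad\hat f_p(\tau)=0\quad\text{if }t\ge T_p .
$$
By (23), $\hat f_p$ is continuous in $\tau$. By (19), for all $p\in\mathcal B$ and $\tau\ge0$,
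$$
\|\hat f_p(\tau)\|_X\lesssim\zeta^2e^{-2\varepsilon\tau}. \tag{24}
$$

For fixed $\tau$, the map $p\mapsto\hat f_p(\tau)\in X$ is also continuous. At a point $p$ with $t<T_p$, this is the continuous dependence in Fact B, since $K=m+2$. If $t\ge T_p$, then (23) gives $t'<T_p$ with $\Theta_p(t')>\zeta$. This inequality persists for nearby parameters, so $\hat f(\tau)$ vanishes near $p$.

Define $\Phi:\mathcal B\to F$ by
$$
P\,\Phi(p)=-Pz_h-\int_0^\infty S(-\tau)P\hat f_p(\tau)\,d\tau .
$$
By (9) and (24), the integrand is $O(\zeta^2e^{(b-2\varepsilon)\tau})$, and $b<2\varepsilon$. So $\Phi$ is continuous by dominated convergence, and $|\Phi(p)|\le C\zeta^2\le\zeta^{3/2}$. By Brouwer's theorem, $\Phi$ has a fixed point $p\in\mathcal B$. We set $p(h)=p_T$ and drop the subscript $p$ from $w,z,f,\hat f$ and $\Theta$. The fixed point equation reads
$$
Pz(0)=-\int_0^\infty S(-\tau')P\hat f(\tau')\,d\tau' . \tag{25}
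$$

**The cut-off is never active.** Suppose that $t_1<T_p$ and $\Theta(t_1)\le\zeta/2$. Then $\hat f=f$ up to time $t_1$. On this interval, Duhamel's formula and (25) give
$$
z(\tau)=S(\tau)(1-P)z(0)+\int_0^\tau S(\tau-\tau')(1-P)\hat f(\tau')\,d\tau'-\int_\tau^\infty S(\tau-\tau')P\hat f(\tau')\,d\tau' .
$$
By (9) and (24),
$$
\|z(\tau)\|_X\lesssim e^{-b\tau}\Big(\|z(0)\|_X+\int_0^\infty e^{b\tau'}\|\hat f(\tau')\|_X\,d\tau'\Big)\lesssim\zeta^{3/2}e^{-b\tau}.
$$
Since $b>\varepsilon$, estimate (20) now gives $\Theta(t_1)^2\le C\zeta^3$. For small $\zeta$ this means $\Theta(t_1)\le\zeta/4$.

The function $\Theta$ is continuous and $\Theta(0)\le\zeta/4$. Hence $\Theta\le\zeta/4$ on all of $[0,T_p)$, and $T_p=T$ by (23).

**Conclusion.** By (15), on $[0,T)\times\Omega$ we have $|W-W_*|\le\phi\,\ell^{1-\Lambda}$ and $c\ge c_*/2$. By (11) and (12), $c_*$ has a positive lower bound independent of $T$. This proves (6).

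At $x=\lambda y$ with $|x|\le1$ we have $W_*=W_E$ and $\lambda\le\ell\le\lambda(1+|y|)$. So (6) and (11) give
$$
\big|\Lambda\lambda^{\Lambda-1}W(t,\lambda y)-\overline W(y)\big|\le\Lambda\,(1+|y|)^\varepsilon\Big(\frac{T-t}T\Big)^{\varepsilon/\Lambda}.
$$
Since $c=\rho^\alpha/\alpha$, this proves (7).

Because $\overline Q(0)>0$ and $\Lambda>1$, (7) gives $\rho(t,0)\to\infty$. Finally, $\overline U$ is not identically zero. Otherwise the velocity equation in (3) would make $\overline Q$ constant, contradicting its positivity and decay. Applying (7) at a point where $\overline U\ne0$ shows that $\sup_{|x|\le a}|u(t,x)|\to\infty$ for every $a>0$. ∎

**Remark (finite regularity).** Suppose only that $h\in H^K$ and $\|h\|_{(0)}\le r$. Approximate $h$ in $H^K$ by functions $h_k\in H^\infty$ in the same ball, and pass to a subsequence along which $p(h_k)$ converges. The corresponding solutions satisfy $\|w_k(t)\|_{(t)}\le\zeta/4$. By (2) and the Arzelà–Ascoli theorem, a further subsequence converges locally in $C^0_tC^2_x$. The limit is a classical solution on $[0,T)$, with datum in $W_*(0)+h+F_T$, that satisfies (6) and (7).

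## References

1. J. Bedrossian, J. Chen, M. P. Gualdani, S. Ji, V. Vicol, J. Yang, *Finite time singularities in the Landau equation with very hard potentials*, arXiv:2602.05981.
2. T. Buckmaster, G. Cao-Labora, J. Gómez-Serrano, *Smooth imploding solutions for 3D compressible fluids*, Forum Math. Pi 13 (2025); arXiv:2208.09445.
3. G. Cao-Labora, J. Gómez-Serrano, J. Shi, G. Staffilani, *Non-radial implosion for compressible Euler and Navier–Stokes in $\mathbb T^3$ and $\mathbb R^3$*, Camb. J. Math. 13 (2025); arXiv:2310.05325.
4. G.-Q. G. Chen, L. Liu, S. Zhu, *Development of implosions of solutions to the three-dimensional degenerate compressible Navier–Stokes equations*, arXiv:2603.10141.
5. J. Chen, *Vorticity blowup in compressible Euler equations in $\mathbb R^d$, $d\ge3$*, arXiv:2408.04319.
6. J. Chen, G. Cialdea, S. Shkoller, V. Vicol, *Vorticity blowup in 2D compressible Euler equations*, arXiv:2407.06455.
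7. Y. Gu, X. Huang, *Implosion for the three-dimensional full compressible Navier–Stokes equations*, arXiv:2612.07259.
8. H. Hennion, *Sur un théorème spectral et son application aux noyaux lipchitziens*, Proc. Amer. Math. Soc. 118 (1993), 627–634.
9. X. Huang, Y. Gu, *Formation of implosion singularities in 3D compressible Navier–Stokes–Korteweg equation*, arXiv:2608.10554.
10. S. Kawashima, *Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics*, doctoral thesis, Kyoto University, 1983.
11. A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer, 1984.
12. F. Merle, P. Raphaël, I. Rodnianski, J. Szeftel, *On the implosion of a compressible fluid I: Smooth self-similar inviscid profiles*, Ann. of Math. 196 (2022), 567–778.
13. F. Merle, P. Raphaël, I. Rodnianski, J. Szeftel, *On the implosion of a compressible fluid II: Singularity formation*, Ann. of Math. 196 (2022), 779–889.
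14. F. Shao, S. Wang, D. Wei, Z. Zhang, *Blow-up of the 3-D compressible Navier–Stokes equations for monatomic gases*, arXiv:2501.15701.
15. A. I. Vol'pert, S. I. Hudjaev, *On the Cauchy problem for composite systems of nonlinear differential equations*, Math. USSR-Sb. 16 (1972), 517–544.
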